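\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Coloring equilateral triangles with finite conditions\footnote{2020 AMS
subject classification 03E35, 03E25, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that, consistently with ZF+DC,
every Euclidean space has a countable coloring without monochromatic
equilateral triangles, while every countable coloring of the plane has a
monochromatic isosceles triangle. No inaccessible cardinal is needed.
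\end{abstract}

\section{Introduction}

In ZFC, countably many colors suffice to avoid monochromatic equilateral
triangles. Ceder \cite{ceder} proved this for the plane, and Schmerl
\cite{schmerl:triangle} for all Euclidean spaces. Schmerl then did the same
for isosceles triangles \cite{schmerl:partitions} and determined which
algebraic configurations can be avoided \cite{schmerl:avoidable}. Zapletal
\cite{z:equilateral} showed, relative to an inaccessible cardinal, that over
ZF+DC the equilateral theorem does not imply the isosceles one. We prove his
result by a more elementary method, which also confirms his suspicion that the
inaccessible cardinal can be dropped.

\begin{theorem}
\label{maintheorem}
If ZFC is consistent, then so is ZF+DC together with the following two
statements:
\begin{enumerate}
\item for every $d\geq 1$, the hypergraph of equilateral triangles in $\R^d$
has countable chromatic number;
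\item the hypergraph of isosceles triangles in $\R^2$ does not have countable
chromatic number.
\end{enumerate}
\end{theorem}

\noindent The proof in \cite{z:equilateral} forces over the Solovay model with
countable partial colorings. It belongs to the theory of balanced forcing
\cite{z:geometric}, of which \cite{z:reloaded} is a recent streamlined account.
Its work lies in amalgamating countable colorings from three generic
extensions. This takes real algebraic geometry, an ordering that involves an
ideal of small sets of colors, and a computation of intersections of models.
Here the conditions are finite, and none of these steps occurs. One closedness
statement, proved by linear algebra, gives the countable chain condition, and
the chain condition in turn gives (2). All dimensions are treated at once.
Our model is a different one, and we do not claim for it the further
regularity properties that \cite{z:equilateral} notes for its own.

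Several ingredients come from earlier work. Balls serve as colors in
\cite{z:equilateral}. The \emph{remainder graph}, which joins two new points
if they form a hyperedge with an old one, is from \cite[Section 2]{z:vitali}.
So are the three cases in Proposition~\ref{coloringproposition} and the
observation that circles are cliques in the remainder graph of isosceles
triangles. That paper also uses c.c.c.\ posets of finite colorings, as a tool
for analyzing a balanced extension. Separating the elements of a transcendence
basis by rational intervals is a device used by Schmerl
\cite{schmerl:avoidable}. Repeating a construction $\omega_1$ times to secure
DC goes back to Pincus \cite{pincus}; see \cite{holy}. Other models of ZF+DC
with special subsets of Euclidean spaces are built over Cohen extensions in
\cite{fatalini}.

Zapletal \cite{z:equilateral} asks whether in ZF+DC a countable coloring of
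equilateral triangles in dimension $d\geq 3$ yields a Vitali set. A negative
answer to the following question would settle this.

\begin{question}
Is there a Vitali set in the model $N$ of Section~\ref{independencesection}?
\end{question}

\noindent Section~\ref{algebrasection} contains the algebra,
Section~\ref{posetsection} colors the equilateral triangles by a definable
c.c.c.\ iteration, and Section~\ref{independencesection} performs this
iteration over a Cohen extension. Isosceles triangles stay uncolored for the
following reason. If two mutually generic points $x,y$ can be forced to share
a color, then so can $x$ and each of uncountably many points on the circle
about $x$ through $y$. Two of the witnessing conditions are compatible, and
together they force a monochromatic isosceles triangle.

We work in ZFC and take the basic theory of forcing and ordinal definability
from \cite{jech}. Write $X$ for the disjoint union of the spaces $\R^d$ for
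$d\geq 1$, and $X(F)$ for the set of its points with all coordinates in $F$.
The Euclidean norm and inner product are denoted by $|x|$ and $x\cdot y$. A
triangle consists of three non-collinear points of the same $\R^d$.

\section{Derivations}
\label{algebrasection}

Throughout this section, $F$ is a real closed subfield of $\R$ and $d\geq 1$.
In particular, every real algebraic over $F$ belongs to $F$. A
\emph{derivation} is an additive map $D\colon\R\to\R$ such that
$D(st)=sD(t)+tD(s)$. Maps on $\R$ are applied to vectors coordinatewise.

\begin{fact}
\label{derivationfact}
\textnormal{\cite[Chapter VIII, \S 5]{lang}}
\begin{enumerate}
\item If $T$ is a transcendence basis of $\R$ over $F$, then every function
from $T$ to $\R$ extends to a derivation vanishing on $F$.
\item The kernel of a derivation is a subfield of $\R$ which contains every
real algebraic over it.
\end{enumerate}
\end{fact}

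\noindent We need the following enlargement of the remainder graph.

\begin{definition}
$Z_F$ is the set of pairs $\langle x,s\rangle\in\R^d\times\R$ for which there
is $y\in F^d$ such that $s-|x-y|^2$ is a nonnegative element of $F$. $R_F$ is
the set of pairs $\langle x,x'\rangle\in\R^d\times\R^d$ such that
$\langle x,|x-x'|^2\rangle\in Z_F$.
\end{definition}

\noindent Note that $\langle x,|x-y|^2\rangle\in Z_F$ for every $y\in F^d$,
and that $\langle x,0\rangle\in Z_F$ holds only if $x\in F^d$. Our aim is a
second countable topology in which $Z_F$ is closed.

\begin{proposition}
There is a countable set $\mathcal{D}$ of derivations whose kernels have
intersection $F$.
\end{proposition}

\begin{proof}
Fix a transcendence basis $T$ of $\R$ over $F$. For each interval $I$ with
rational endpoints, let $D_I$ be a derivation which is $1$ on $T\cap I$ and
$0$ on $F\cup(T\setminus I)$. Given a real $s\notin F$, take a minimal finite
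set $a\subseteq T$ such that $s$ is algebraic over $F(a)$. It is nonempty, so
there are $t$ and $I$ with $a\cap I=\{t\}$. By minimality and the exchange
property, $t$ is algebraic over the field generated by
$F\cup(a\setminus\{t\})\cup\{s\}$. Since $D_I(t)=1$,
Fact~\ref{derivationfact}(2) shows that $D_I(s)\neq 0$.
\end{proof}

\noindent Fix such a set $\mathcal{D}$, and let $\mathcal{D}^+$ be the
countable set of compositions of one or more of its elements. Each
$w\in\mathcal{D}^+$ is $F$-linear and vanishes on $F$. Let $\tau$ be the
coarsest topology on $\R$ which makes the identity and all
$w\in\mathcal{D}^+$ continuous as maps into the Euclidean line. We also write
$\tau$ for its finite powers. It is second countable and refines the Euclidean
topology. The ring operations are $\tau$-continuous, because each $w$ is
additive and $w(st)$ expands as a finite sum of terms $w'(s)w''(t)$ with
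$w',w''\in\mathcal{D}^+\cup\{\mathrm{id}\}$.

\begin{proposition}
\label{closedproposition}
The set $Z_F$ is $\tau$-closed.
\end{proposition}

\begin{proof}
Suppose that pairs $\langle x_n,s_n\rangle\in Z_F$, with witnesses
$y_n\in F^d$, converge to $\langle x,s\rangle$ in $\tau$. As
$|x_n-y_n|^2\leq s_n$, the points $y_n$ are bounded. Passing to a subsequence,
assume that they have a Euclidean limit $y\in\R^d$; then $|x-y|^2\leq s$.
Every $w\in\mathcal{D}^+$ vanishes at $s_n-|x_n-y_n|^2$, which means that
$w(|x_n|^2-s_n)=2y_n\cdot w(x_n)$. In the limit,
\begin{equation}
w(|x|^2-s)=2y\cdot w(x)\quad\text{for all }w\in\mathcal{D}^+. \tag{$*$}
\end{equation}
Let $L\subseteq\R^d$ be the real linear span of
$\{w(x)\colon w\in\mathcal{D}^+\}$. Adding to $y$ the component of $x-y$
orthogonal to $L$ preserves $(*)$ and does not increase $|x-y|$. We may
therefore assume that $x-y\in L$. We show that $y$ now witnesses
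$\langle x,s\rangle\in Z_F$.

Let $D\in\mathcal{D}$. It maps $L$ into $L$, since
$D(t\,w(x))=D(t)\,w(x)+t\,Dw(x)$ for all $t\in\R$. Hence
$D(y)=D(x)-D(x-y)\in L$. On the other hand, applying $D$ to $(*)$ and
subtracting the instance of $(*)$ for $Dw$ gives $D(y)\cdot w(x)=0$ for all
$w\in\mathcal{D}^+$. Thus $D(y)$ is also orthogonal to $L$, and so $D(y)=0$.
Using $(*)$ for $w=D$, we get
\[D(s-|x-y|^2)=D(s-|x|^2)+2y\cdot D(x)=0.\]
As $D\in\mathcal{D}$ was arbitrary, $y\in F^d$ and the nonnegative number
$s-|x-y|^2$ belongs to $F$.
\end{proof}

\begin{corollary}
\label{algebracorollary}
Let $x\in\R^d\setminus F^d$.
\begin{enumerate}
\item $R_F$ is $\tau$-closed, and $\langle x,x\rangle\notin R_F$.
\item If $\{x,x',y\}$ is an equilateral triangle and $y\in F^d$, then
$\langle x,x'\rangle\in R_F$.
\item There is $\varepsilon>0$ such that all equilateral triangles $\{x,y,z\}$
with $y,z\in F^d$ have side at least $\varepsilon$.
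\end{enumerate}
\end{corollary}

\begin{proof}
For (1), $R_F$ is a $\tau$-continuous preimage of $Z_F$, and
$\langle x,0\rangle\notin Z_F$. For (2), the point $y$ is a witness. If (3)
fails, there are such triangles $\{x,y_n,z_n\}$ for which
$s_n=|x-y_n|^2=|y_n-z_n|^2$ tends to $0$. The numbers $s_n$ lie in $F$, where
all $w\in\mathcal{D}^+$ vanish, so they tend to $0$ in $\tau$ as well. Since
$\langle x,s_n\rangle\in Z_F$, Proposition~\ref{closedproposition} gives
$\langle x,0\rangle\in Z_F$, a contradiction.
\end{proof}

\section{The coloring poset}
\label{posetsection}

A \emph{color} is an open ball in some $\R^d$ whose center and radius are
rational; in passing between models, we identify it with these data. A
\emph{coloring} is a function $c$ from a subset of $X$ to the colors such that
$x\in c(x)$ for all $x\in\dom(c)$ and no equilateral triangle is
monochromatic.

\begin{definition}
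\label{posetdefinition}
For a real closed subfield $F\subseteq\R$, the poset $Q_F$ consists of the
finite colorings $q$ with $\dom(q)\subseteq X\setminus X(F)$ such that for all
$x,x'\in\dom(q)$,
\begin{enumerate}
\item no two points of $q(x)\cap X(F)$ form an equilateral triangle with $x$;
\item if $q(x)=q(x')$ then $\langle x,x'\rangle\notin R_F$.
\end{enumerate}
It is ordered by reverse inclusion.
\end{definition}

\noindent The poset is definable from $F$ alone. The topology $\tau$, which
depends on a choice of a transcendence basis, serves only to verify its
properties.

\begin{proposition}
\label{densityproposition}
For every $x\in X\setminus X(F)$, the conditions with $x$ in their domain are
dense in $Q_F$.
\end{proposition}

\begin{proof}
Suppose that $x\notin\dom(q)$, and take $\varepsilon$ from
Corollary~\ref{algebracorollary}(3). Extend $q$ by giving $x$ a color which
contains $x$, has diameter less than $\varepsilon$, and is not used by $q$.
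As $\langle x,x\rangle\notin R_F$, the result is a condition.
\end{proof}

\begin{proposition}
\label{cccproposition}
The poset $Q_F$ is c.c.c.
\end{proposition}

\begin{proof}
Fix a countable basis for $\tau$ on each $\R^d$. Given a condition $q$, list
its domain without repetitions as $\langle x_i\colon i<n\rangle$. Choose
pairwise disjoint basic $\tau$-open sets $U_i\ni x_i$ so small that
\begin{itemize}
\item[(a)] if $q(x_i)=q(x_j)$, where $i=j$ is allowed, then $U_i\times U_j$ is
disjoint from $R_F$;
\item[(b)] if $q(x_i)=q(x_j)=q(x_k)$ and $i,j,k$ are not all equal, then no
triple in $U_i\times U_j\times U_k$ forms an equilateral triangle.
\end{itemize}
Demand (a) can be met because $R_F$ is $\tau$-closed. Demand (b) can be met
because the three distances among $x_i,x_j,x_k$ are not all equal. Indeed, for
distinct indices this holds as $q$ is a coloring, and otherwise exactly one of
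the distances is zero.

There are only countably many sequences
$\langle U_i,q(x_i)\colon i<n\rangle$, so it suffices to show that two
conditions $q,q'$ with the same sequence are compatible. As the sets $U_i$ are
disjoint, $q\cup q'$ is a function. It inherits item (1) of
Definition~\ref{posetdefinition} from $q$ and $q'$, and it satisfies item (2)
by (a). By (b), a monochromatic equilateral triangle would lie in a single
$U_i$, but each $U_i$ contains at most two points of $\dom(q\cup q')$. Thus
$q\cup q'\in Q_F$.
\end{proof}

\noindent Forcing with $Q_F$ adds new points, which must be colored in their
turn. We therefore iterate.

\begin{fact}
\label{iterationfact}
\textnormal{\cite[Chapter 16]{jech}} A finite support iteration of c.c.c.\
posets is c.c.c. If its length is $\omega_1$, then every real of the extension
appears at a countable stage.
\end{fact}

\begin{definition}
\label{iterationdefinition}
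In a model $W$ of ZFC, let $P=P_{\omega_1}$ be the following finite support
iteration. Write $H_\alpha$ for the generic filter on $P_\alpha$. Let $F_0$ be
the field of real algebraic numbers, and let
$F_\alpha=\bigcup_{\beta<\alpha}(\R\cap W[H_\beta])$ for $\alpha>0$. The
iterand at stage $\alpha$ is $Q_{F_\alpha}$ as computed in $W[H_\alpha]$.
\end{definition}

\noindent Each $F_\alpha$ is real closed and belongs to $W[H_\alpha]$, so $P$
is c.c.c. To be specific about names, code finite colorings by subsets of
$\omega$ in a fixed definable way. A condition in $P_\alpha$ is then a finite
partial function $p$ on $\alpha$ such that each $p(\beta)$ is a nice
$P_\beta$-name forced to code an element of $Q_{F_\beta}$. Here a \emph{nice}
name is one of the form $\bigcup_n\{\check n\}\times A_n$ with each $A_n$ an
antichain; every name for a subset of $\omega$ is forced equal to a nice one.
Since antichains are countable, induction on $\alpha$ shows that all conditions
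are hereditarily countable. The recursion involves no choices, so $P$ is
definable in $W$ without parameters.

\begin{proposition}
\label{coloringproposition}
Let $H\subseteq P$ be generic over $W$. In $W[H]$ there is a map from $X$ to
$\omega$, definable from $H$, which is constant on no equilateral triangle.
\end{proposition}

\begin{proof}
Let $c_\alpha$ be the union of the generic filter on $Q_{F_\alpha}$. By
Proposition~\ref{densityproposition}, its domain is
$X(F_{\alpha+1})\setminus X(F_\alpha)$. By Fact~\ref{iterationfact},
$c=\bigcup_\alpha c_\alpha$ is a function on $X\setminus X(F_0)$. It is
definable from $H$, by evaluating the names which occur in elements of $H$.

Suppose that $c$ is constant on an equilateral triangle $e$. Let $\alpha$ be
the largest ordinal such that $e$ meets $\dom(c_\alpha)$. The vertices in
$\dom(c_\alpha)$ lie in the domain of a single condition $q\subseteq c_\alpha$
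of $Q_{F_\alpha}$, and the other vertices lie in $X(F_\alpha)$.

\noindent\textbf{Case 1.} Exactly one vertex $x$ is in $\dom(q)$. Every point
belongs to its color, so $e\subseteq q(x)$. This contradicts
Definition~\ref{posetdefinition}(1).

\noindent\textbf{Case 2.} Exactly two vertices are in $\dom(q)$. By
Corollary~\ref{algebracorollary}(2), this contradicts
Definition~\ref{posetdefinition}(2).

\noindent\textbf{Case 3.} All three vertices are in $\dom(q)$. This is
impossible, as $q$ is a coloring.

\noindent So $c$ is a coloring. Finally, using definable enumerations, replace
the colors by distinct even numbers and give distinct odd numbers to the
countably many points of $X(F_0)$.
\end{proof}

\section{The independence result}
\label{independencesection}

Let $C$ be the Cohen poset of rational open discs in $\R^2$, ordered by
inclusion. It adds a point of the plane, and a point is $C$-generic over a
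model exactly when it lies in all dense open sets coded in that model. Let
$W=V[\langle x_\xi\colon\xi<\omega_1\rangle]$ be an extension of a model $V$ of
ZFC by the finite support product of $\omega_1$ copies of $C$.

\begin{proposition}
\label{circleproposition}
In $W$, let $E\subseteq\R^2\times\R^2$ be definable from ordinals and a
hereditarily countable set. Then there is $\gamma<\omega_1$ such that whenever
$\gamma\leq\xi<\eta<\omega_1$ and $\langle x_\xi,x_\eta\rangle\in E$, the circle
about $x_\xi$ through $x_\eta$ contains uncountably many points $y$ with
$\langle x_\xi,y\rangle\in E$.
\end{proposition}

\begin{proof}
A hereditarily countable set is coded by a real, so the parameters of the
formula $\varphi$ defining $E$ belong to
$V[\langle x_\zeta\colon\zeta<\gamma\rangle]$ for some $\gamma<\omega_1$.
Given $\xi,\eta$ as above, let $M=V[\langle x_\zeta\colon\zeta\neq\eta\rangle]$.
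This model contains $x_\xi$ and the parameters, $x_\eta$ is $C$-generic over
it, and $M[x_\eta]=W$. Hence some disc $O\ni x_\eta$ forces
$\varphi(\check x_\xi,\dot x)$ over $M$, where $\dot x$ names the generic point.

Rotate $x_\eta$ about $x_\xi$ by an angle $\theta\in V$, and call the result
$y$. The rotation is a homeomorphism coded in $M$, so $y$ is $C$-generic over
$M$ and $M[y]=W$. If $\theta$ is small enough, then $y\in O$, and therefore
$\varphi(x_\xi,y)$ holds in $W$. Since $\omega_1$ is preserved and
$x_\eta\neq x_\xi$, these angles give uncountably many points $y$.
\end{proof}

\noindent Now let $P\in W$ be the poset of
Definition~\ref{iterationdefinition}, and let $H\subseteq P$ be generic over
$W$. The next proof uses only that $P$ is a definable c.c.c.\ poset whose
conditions are hereditarily countable.

\begin{proposition}
\label{isoscelesproposition}
In $W[H]$, every map $f\colon\R^2\to\omega$ definable from $H$, a real, and
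ordinals is constant on some isosceles triangle.
\end{proposition}

\begin{proof}
View the real parameter as a subset of $\omega$, and fix a nice name $\dot r$
for it; this name is hereditarily countable. In the forcing language, let
$\dot f$ abbreviate the definition of $f$ from the generic filter, $\dot r$,
and the given ordinals. If the proposition fails, some $p\in H$ forces that
$\dot f$ is a map from $\R^2$ to $\omega$ which is constant on no isosceles
triangle. In $W$, let
\[E=\{\langle x,y\rangle\in\R^2\times\R^2\colon
\exists q\leq p\ \ q\Vdash\dot f(\check x)=\dot f(\check y)\}.\]
As $P$ is definable, $E$ is definable in $W$ from $\langle p,\dot r\rangle$ and
ordinals. Let $\gamma$ be given by Proposition~\ref{circleproposition}. Since
$P$ preserves $\omega_1$, there are $\gamma\leq\xi<\eta<\omega_1$ with
$f(x_\xi)=f(x_\eta)$, and then $\langle x_\xi,x_\eta\rangle\in E$.

Work in $W$. There is an uncountable subset $Y$ of a circle about $x_\xi$ and,
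for each $y\in Y$, a condition $q_y\leq p$ forcing
$\dot f(\check x_\xi)=\dot f(\check y)$. We may assume that $Y$ lies in one
quarter of the circle. By the c.c.c., there are distinct $y,z\in Y$ such that
$q_y$ and $q_z$ have a common lower bound. That bound forces $\dot f$ to be
constant on the isosceles triangle $\{x_\xi,y,z\}$, contrary to the choice of
$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $N$ be the class of sets which in $W[H]$ are hereditarily definable from
$H$, a real, and ordinals. This is the model $\mathrm{HOD}(\R\cup\{H\})$ of
\cite[Chapter 13]{jech}. It satisfies ZF, contains all reals of $W[H]$, and is
the range of a class function $\Phi$ on $\mathrm{Ord}\times\R$ definable from
$H$.

DC holds in $N$ by the usual argument, as in \cite{solovay}. Let $S\in N$ be a
relation on a set $A\in N$ such that every element of $A$ has an
$S$-successor, and let $a_0\in A$. In $W[H]$, recursively choose a real $r_n$
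such that $\Phi(\nu,r_n)$ is an $S$-successor of $a_n$ for some ordinal $\nu$,
and let $a_{n+1}=\Phi(\nu,r_n)$ for the least such $\nu$. The sequence
$\langle a_n\colon n<\omega\rangle$ is definable from $H$, $S$, $a_0$, and one
real coding $\langle r_n\colon n<\omega\rangle$. It therefore belongs to $N$.

The map of Proposition~\ref{coloringproposition} belongs to $N$, and its
restrictions to the spaces $\R^d$ witness (1). By
Proposition~\ref{isoscelesproposition}, every map from $\R^2$ to $\omega$ in $N$
is constant on an isosceles triangle, and that triangle is in $N$. This proves
(2).
\end{proof}

\end{document}
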